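# Approximating Stackelberg Equilibria of Concurrent-Move Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Stackelberg equilibrium, a leader announces a strategy and a follower best-responds to it. We study such equilibria in behavioral strategies for two-player game trees with concurrent moves and chance. Bošanský, Brânzei, Hansen, Miltersen and Sørensen gave an FPTAS for turn-based trees and conjectured that concurrent moves rule out approximation schemes. We give a scheme with additive error $\varepsilon$ whose running time is $2^{O(1/(\varepsilon^2\log(1/\varepsilon)))}$ times a fixed polynomial. We also show that there is no FPTAS unless P = NP. Finally, the exponent 2 cannot be lowered unless 3SAT with $m$ clauses is solvable in time $2^{O(m^{1-c})}$ for some $c>0$.

## 1 Introduction

Von Stackelberg [17] observed that a firm can profit from binding itself to a plan before its competitor acts. In the resulting solution concept, one player, the *leader*, fixes a possibly randomized strategy. The other, the *follower*, learns this strategy and answers optimally. The model underlies deployed systems for scheduling security patrols [16].

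Many such interactions have several rounds. Within a round the players act at the same time, and afterwards both see what happened. The follower knows the leader's probabilities, but not the leader's current move. These interactions are modeled by *concurrent-move* games, and we ask:

> *How closely can an efficient algorithm approach the leader's optimal commitment in a concurrent-move game tree?*

Bošanský, Brânzei, Hansen, Miltersen and Sørensen [3] proved that the exact problem is NP-hard. For turn-based trees with chance they gave a fully polynomial-time approximation scheme (FPTAS) with additive error. They asked whether a polynomial-time scheme (PTAS) or an FPTAS exists for concurrent moves, and conjectured a negative answer.

We answer both versions of the question. The algorithm is in the main text, and the reductions are in the appendix.

### 1.1 Our Results

The bounds involve the following parameters:

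- *Size.* The game $G$ has $n$ nodes and encoding length $|G|$.
- *Height.* The tree has height $H$.
- *Error.* The leader's utilities are scaled to $[0,1]$, and the leader may lose $\varepsilon$. If the utilities have range $U$, replace $\varepsilon$ by $\varepsilon/U$. As in [3], the follower's utilities are arbitrary and the follower's response is exactly optimal.

**Table 1.** Behavioral commitment on trees. New results are marked with \*. TB means turn-based and CM means concurrent moves.

| | Moves | Chance | Result | Source |
|---|---|---|---|---|
| 1. | TB | yes | NP-hard | [11] |
| 2. | TB | yes | FPTAS | [3, Theorem 6] |
| 3. | CM | no | NP-hard, by reduction from Knapsack | [3, Theorem 4] |
| 4.\* | CM | no | strongly NP-hard; no FPTAS unless P = NP | Theorem 1 |
| 5.\* | CM | yes | error $\varepsilon$ in time $2^{O(1/(\varepsilon^2\log(1/\varepsilon)))}\,\mathrm{poly}(\lvert G\rvert)$ | Theorem 2 |
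| 6.\* | CM | yes | error $O(1/\sqrt{\log n\log\log n})$ in polynomial time | Theorem 2 |
| 7.\* | CM | no | the powers of $\varepsilon$ and $\log n$ above are conditionally optimal | Theorem 3 |

First, we confirm the conjecture for fully polynomial schemes, already on trees of height three (row 4).

Second, we refute it for polynomial-time schemes (rows 5 and 6). This is our main result. The height and the numbers of actions are unrestricted, and the degree of the polynomial does not depend on $\varepsilon$.

Third, we show that a running time of $2^{O(\varepsilon^{-2+\gamma})}\mathrm{poly}(|G|)$, for any $\gamma>0$, would give a polynomial saving in the exponent for 3SAT (row 7).

### 1.2 Related Work

Conitzer and Sandholm [6] compute optimal commitments in one-shot games with one linear program per follower action. Letchford and Conitzer [11] solve turn-based trees without chance, and show that chance or imperfect information makes the problem NP-hard. The closest work to ours is [3].

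Later results concern different models. Aradhye, Bošanský and Hlaváček [1] extend the FPTAS of [3] to turn-based games on acyclic graphs, using strategies with memory. Zhang, Cheng and Conitzer [19] compute optimal *correlated* commitments in turn-based stochastic games. Collina, Arunachaleswaran and Kearns [5] treat finitely repeated games, and Dibangoye et al. [7] develop dynamic programming for general leader–follower stochastic games. To our knowledge, neither a PTAS nor an obstruction to an FPTAS was known for concurrent-move trees.

We use several existing ideas. The tables indexed by the leader's utility, and the use of follower actions with large payoffs to constrain the leader, come from [3]. Sorting convex-hull edges by slope is the classical treatment of multiple-choice knapsack [14]. Branching on a fractional item is also classical; see [9] for its use in approximation schemes. Counting steps into small subtrees follows [15]. Our reduction exploits the hardness of maximizing an $\ell_1$-norm over a polytope [12].

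The new ingredients are a branching rule that works when the knapsack multipliers are themselves variables, an analysis that charges its cost to variance, and a recursive game showing that this analysis is nearly tight.

Recent preprints [4, 13] announce subexponential algorithms for 3SAT, which would refute the Exponential Time Hypothesis. We do not assume that hypothesis. The conclusion of Theorem 3 is a much larger speedup, which to our knowledge these algorithms do not provide (compare [10, Section 2.5]).

## 2 Preliminaries

All input numbers are rational, and logarithms are to base 2.

**Definition 1 (Concurrent-move game in tree form).** A game is a finite rooted tree with internal states $\mathcal S$, leaves $\mathcal Z$, and utilities $u_1:\mathcal Z\to[0,1]$ for the leader and $u_2:\mathcal Z\to\mathbb Q$ for the follower. Every $s\in\mathcal S$ has a set of *rows* and a set of *columns*, with a distinct child $s(i,j)$ for each row $i$ and column $j$. Both players observe the current state.

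- At a *decision state*, the leader picks a row and the follower simultaneously picks a column.
- At a *chance state*, there is one column, and the row is drawn from a given distribution.

A turn-based state is a decision state with one row or one column. Let $X_s$ be the set of row distributions available at $s$. It is the whole simplex at a decision state and a single point at a chance state. A behavioral strategy $\sigma_1$ of the leader picks an element of $X_s$ at each state. A pure strategy $\sigma_2$ of the follower picks a column at each state.

**Definition 2 (Stackelberg equilibrium).** A profile $\sigma=(\sigma_1,\sigma_2)$ is *admissible* if $\sigma_2$ is a pure best response to $\sigma_1$. Let $\mathrm{OPT}$ be the largest expected utility of the leader over admissible profiles. An admissible profile is a *Stackelberg equilibrium* if it attains $\mathrm{OPT}$, and is *$\varepsilon$-optimal* if it gives the leader at least $\mathrm{OPT}-\varepsilon$.

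**Example 1.** Suppose the follower may *accept*, with utilities $(1,-1)$, or *refuse*. After a refusal the leader may *punish*, with utilities $(0,-2)$, or *waive*, with utilities $(0,0)$. The leader can induce $(1,-1)$ and $(0,0)$, but no point strictly between them.

Now place a copy of this game in every row of one column of a concurrent state. The leader chooses a distribution $x$ and the set $J$ of rows in which to induce acceptance. This resembles a knapsack problem in which the item sizes $x_i$ are variables, constrained by the other columns.

Let $\mu(s)=\min_{\sigma_1}\max_{\sigma_2}u_2(\sigma_1,\sigma_2)$, taken in the subgame rooted at $s$. This value and a minimizing behavioral strategy, called the *minmax strategy*, are computable in polynomial time by the sequence-form linear program for zero-sum games of perfect recall [18].

**Lemma 1.** *An admissible profile is admissible in every subgame that it reaches with positive probability. Moreover, some Stackelberg equilibrium is admissible in every subgame.*

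**Proof.** An improvement for the follower in a reached subgame would be an improvement in the whole game. For the second statement, take any equilibrium and replace $\sigma_2$ on the unreached subtrees by a backward-induction best response. This changes no expected utility at a reached state. ∎

## 3 Computing Strategies to High Precision

The reduction in [3] starts from Knapsack, so it leaves room for an FPTAS. The following theorem removes that possibility.

**Theorem 1.** *Given a concurrent-move game tree with $n$ nodes and a number $\alpha$, it is NP-hard to distinguish $\mathrm{OPT}\ge\alpha$ from $\mathrm{OPT}\le\alpha-1/(6n)$. This holds for trees of height three without chance, with leader utilities in $\{0,1\}$ and polynomially bounded integer follower utilities. In particular, there is no FPTAS unless P = NP.*

The proof is a reduction from 3SAT, given in Appendix A.

## 4 Approximating Optimal Strategies with Concurrent Moves

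**Theorem 2.** *There is a deterministic algorithm that, given a concurrent-move game tree $G$ with chance and $\varepsilon\in(0,1/2]$, computes an $\varepsilon$-optimal profile in time*
$$2^{O\left(1/(\varepsilon^2\log(1/\varepsilon))\right)}\cdot\mathrm{poly}(|G|).$$
*Such a profile can also be computed in time $2^{O(\sqrt H/\varepsilon)}\,\mathrm{poly}(|G|)$. In polynomial time, one can compute an $O(1/\sqrt{\log n\log\log n})$-optimal profile.*

We first solve the problem at one state, with an error governed by the variance of the leader's continuation utility. We then show that these variances have expected sum at most 1 along the play.

### 4.1 A Single State

A *local instance* consists of

- a polytope $X$ of distributions on $\{1,\dots,r\}$, given by linear constraints;
- a finite set $\Theta\subset\mathbb Q^r$, representing the follower's deviations;
- finite nonempty sets $P_1,\dots,P_r\subset\mathbb Q^2$, representing the possible continuations in each row.

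A point $p$ has a leader coordinate $a(p)$ and a follower coordinate $b(p)$. A *selection* is a tuple $c\in P_1\times\dots\times P_r$. Put
$$a(x,c)=\sum_i x_i\,a(c_i),\qquad b(x,c)=\sum_i x_i\,b(c_i).$$
The pair $(x,c)$ is *feasible* if $x\in X$ and $b(x,c)\ge\langle\theta,x\rangle$ for all $\theta\in\Theta$. For fixed $c$ these conditions are linear in $x$, so the difficulty lies in finding $c$.

**Lemma 2.** *Let a local instance, rationals $A$ and $\delta,\beta>0$, and an integer $K\ge1$ be given, and let $J=\{i:|P_i|\ge2\}$. In time $e^{40K}$ times a polynomial in the input length, one can compute a list of selections with the following property. Suppose $(x^*,c^*)$ is feasible and*
$$a(x^*,c^*)\ge A,\qquad \sum_{i\in J}x_i^*\le\beta,\qquad \beta\sum_{i\in J}x_i^*\,(a(c_i^*)-A)^2\le K^2\delta^2. \tag{1}$$
*Then there is a feasible pair $(x,c)$, with $c$ on the list, such that*
$$a(x,c)\ge A-\delta,\qquad b(x,c)\ge b(x^*,c^*). \tag{2}$$

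**Proof.** The algorithm is recursive. Each call holds current sets $P_i$ and an accumulated cost, initially 0. It performs three steps.

*Step 1: list a chain of selections.* In each row, order the Pareto-optimal vertices of $\mathrm{conv}(P_i)$ by increasing $a$. The edges between consecutive vertices have slopes $-\lambda$, with $\lambda$ positive and increasing. Sort the edges of all rows together, so that $\lambda_1\le\dots\le\lambda_T$. Let $c^0$ select the first vertex in every row, and obtain $c^t$ from $c^{t-1}$ by traversing the $t$-th edge. Add $c^0,\dots,c^T$ to the list.

For every row $i$:

- $c_i^0$ maximizes $b$ over $P_i$;
- $c_i^T$ maximizes $a$ over $P_i$;
- for $t\ge1$, the point $c_i^t$ maximizes $b+\lambda_t a$ over $P_i$.

The last property holds because the traversed edges of row $i$ have $\lambda\le\lambda_t$ and the others have $\lambda\ge\lambda_t$.

*Step 2: solve a relaxation.* Take variables $y_{i,p}\ge0$ for $p\in P_i$, and write
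$$x(y)_i=\sum_p y_{i,p},\qquad a(y)=\sum_{i,p}y_{i,p}\,a(p),\qquad b(y)=\sum_{i,p}y_{i,p}\,b(p).$$
Solve the linear program
$$\max\ b(y)\quad\text{subject to}\quad x(y)\in X,\quad a(y)\ge A,\quad b(y)\ge\langle\theta,x(y)\rangle\ \ (\theta\in\Theta). \tag{3}$$
If it is infeasible, return. Otherwise let $y^\circ$ be optimal and put $x^\circ=x(y^\circ)$. If $a(x^\circ,c^0)\ge A$, return. Otherwise, since $a(x^\circ,c^T)\ge a(y^\circ)\ge A$, there is a $t\ge1$ with
$$a(x^\circ,c^{t-1})<A\le a(x^\circ,c^t). \tag{4}$$
Let $f$ be the row in which these two selections differ, and put
$$g=a(c_f^t)-a(c_f^{t-1})>0,\qquad w=\frac{K\delta}{\beta g}.$$

*Step 3: branch.* Label each $p\in P_f$ by the integer $\ell$ obtained by rounding $4(a(p)-A)/g$ toward zero. For each label $\ell$ that occurs, make a recursive call with $P_f$ restricted to the points with that label, and add
$$4w+\ell^2/w$$
to the cost. Omit the call if its accumulated cost would exceed $40K$.

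Points with the same label differ by less than $g/2$ in coordinate $a$. Hence every branch removes a point from $P_f$. Also, if a descendant call branches on the same row, its value of $g$ is at most half as large.

**Correctness.** Fix a feasible $(x^*,c^*)$ satisfying (1). Suppose, for a contradiction, that no feasible pair with a listed selection satisfies (2). Say that a call is *consistent* if its sets contain all the points $c_i^*$. The initial call is consistent. We show that every consistent call makes a consistent recursive call, which is impossible because the recursion is finite.

In a consistent call, $(x^*,c^*)$ defines a feasible solution $y^*$ of (3). Let $y$ be any point on the segment from $y^\circ$ to $y^*$, and put $x=x(y)$. Then $y$ is feasible for (3), and $b(y)\ge b(x^*,c^*)$.

By Step 1, $b(x,c^0)\ge b(y)$. Likewise, if $t'\ge1$ and $a(x,c^{t'})\le A$, then
$$b(x,c^{t'})\ \ge\ b(y)+\lambda_{t'}\big(a(y)-a(x,c^{t'})\big)\ \ge\ b(y).$$
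In both cases the pair is feasible and meets the second condition of (2), so it must fail the first. Thus, along the entire segment,
$$a(x,c^0)<A-\delta,\qquad\text{and}\qquad a(x,c^{t'})\notin[A-\delta,A]\quad\text{for all }t'.$$

In particular, the call does not return in Step 2. Let $t$ be as in (4). The quantities $a(x,c^{t-1})$ and $a(x,c^t)$ vary continuously along the segment and never enter $[A-\delta,A]$. So the first stays below $A-\delta$ and the second stays above $A$. Their difference at $x^*$ is $x_f^*g$. Therefore
$$x_f^*\,g>\delta,\qquad\text{that is,}\qquad w<Kx_f^*/\beta. \tag{5}$$

Now consider the branches leading from the initial call to the present one, together with the next branch that retains $c_f^*$. All of them start at consistent calls, so all satisfy (5). Each is on a row in $J$.

Fix a row $i\in J$. The values of $w$ in successive branches on row $i$ at least double, so by (5) they sum to at most $2Kx_i^*/\beta$. In each such branch, $|\ell|\le4|a(c_i^*)-A|/g$. Substituting $1/g=\beta w/(K\delta)$ gives
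$$\frac{\ell^2}{w}\le\frac{16\beta^2\,(a(c_i^*)-A)^2}{K^2\delta^2}\cdot w.$$
By (1), the accumulated cost is at most
$$\sum_{i\in J}\frac{2Kx_i^*}{\beta}\left(4+\frac{16\beta^2(a(c_i^*)-A)^2}{K^2\delta^2}\right)\le 8K+32K.$$
Hence the consistent recursive call is made.

**Complexity Analysis.** Give each call the weight $e^{-\text{cost}}$. Since $e^{-v}\le1/v$ for $v>0$,
$$\sum_{\ell\in\mathbb Z}e^{-4w-\ell^2/w}\le e^{-4w}\Big(1+2w\sum_{\ell\ge1}\ell^{-2}\Big)\le e^{-4w}(1+4w)\le1.$$
So the calls at any one depth have total weight at most 1. Each has weight at least $e^{-40K}$, so there are at most $e^{40K}$ of them. The depth is at most $\sum_i|P_i|$, and each call takes polynomial time. ∎

### 4.2 The Whole Tree

**Proof of Theorem 2.** Fix an integer $K\ge4$, to be chosen at the end. Put $B=\lceil\sqrt K\rceil$ and $\eta=1/(nK^2)$. The *fine grid* $\Gamma$ consists of the multiples of $\eta$ in $[0,1]$. The *coarse grid* $\Gamma'\subseteq\Gamma$ consists of the multiples of $1/K^2$ in $[0,1]$.

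For each node $s$ we compute a table $F_s:\Gamma\to\mathbb Q\cup\{-\infty\}$. The entry $F_s[k]$ is a utility that can be given to the follower while the leader receives at least $k$.

**Upward pass.** At a leaf $z$, set $F_z[k]=u_2(z)$ if $k\le u_1(z)$, and $F_z[k]=-\infty$ otherwise.

At an internal state $s$, treat each column $j$ separately. Number the rows so that the children $s_i=s(i,j)$, for $i=1,\dots,r$, have non-increasing subtree sizes. Set $X=X_s$, and let $\Theta$ consist of the vectors $(\mu(s(i,j')))_i$ for $j'\ne j$. Enumerate all choices of
$$k_1\in\Gamma,\qquad k_2,\dots,k_{\min(B,r)}\in\Gamma',\qquad A\in\Gamma,\qquad \delta,\beta\in\Gamma\setminus\{0\}.$$
For each choice, apply Lemma 2 with
$$P_i=\begin{cases}\{(k_i,F_{s_i}[k_i])\}&\text{if } i\le B,\\[2pt] \{(k,F_{s_i}[k]):k\in\Gamma',\ F_{s_i}[k]>-\infty\}&\text{if } i>B.\end{cases}$$
Skip any choice that involves an infinite entry or an empty set. Let $\mathcal L_j$ be the union of the resulting lists. Define
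$$F_s[k]=\max\{\,b(x,c):\ j\text{ a column},\ c\in\mathcal L_j,\ (x,c)\text{ feasible for column }j,\ a(x,c)\ge k\,\}, \tag{6}$$
where $\max\emptyset=-\infty$. This takes one linear program for each $j$, $c$ and $k$. Store a maximizing triple $(j,c,x)$ with each finite entry. Every table is non-increasing in $k$.

**Downward pass.** From a finite entry $F_s[k]$ we construct, by induction, an admissible profile of the subgame at $s$ with $u_1\ge k$ and $u_2=F_s[k]$. For leaves there is nothing to do.

At an internal state with stored triple $(j,c,x)$, play $x$ and $j$. In each child $s(i,j)$, use the profile constructed for the entry $c_i$. In the children of other columns, use the minmax strategy and a best response to it.

The follower's best utility from column $j$ is then $b(x,c)$. From another column $j'$ it is $\sum_i x_i\mu(s(i,j'))$, which is no larger, by feasibility. So the profile is admissible, and the leader receives at least $a(x,c)\ge k$.

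The algorithm outputs this profile for the largest $k$ with $F_{\mathrm{root}}[k]>-\infty$.

**Correctness.** By Lemma 1, fix an equilibrium $\sigma^*$ that is admissible in every subgame. Let $b_s$ be the follower's utility under $\sigma^*$ in the subgame at $s$. At an internal state $s$, let $x^s$ be the row distribution under $\sigma^*$. Let $s_1,\dots,s_r$ be the children in the column chosen by $\sigma^*$, ordered as in the upward pass.

We define a target $k(s)\in\Gamma$ for every node. At a leaf, it is the leader's utility rounded down to $\Gamma$. At an internal state, define in turn:

- $\alpha_1=k(s_1)$, and for $i\ge2$, $\alpha_i$ is $k(s_i)$ rounded down to $\Gamma'$;
- $A_s$ is $\sum_i x_i^s\alpha_i$ rounded down to $\Gamma$;
- $V_s=\sum_i x_i^s(\alpha_i-A_s)^2$;
- $\beta_s$ is the least positive element of $\Gamma$ that is at least $\sum_{i>B}x_i^s$;
- $\delta_s$ is the least positive element of $\Gamma$ that is at least $\sqrt{\beta_sV_s}/K$;
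- $k(s)=\max(0,A_s-\delta_s)$.

**Claim 1.** *For every node $s$, we have $F_s[k(s)]\ge b_s$.*

*Proof.* This is clear at leaves. At an internal state, put $c_i^*=(\alpha_i,F_{s_i}[\alpha_i])$. By induction and monotonicity, $F_{s_i}[\alpha_i]\ge b_{s_i}$. Since the follower best-responds in every subgame, every column $j'$ satisfies
$$b(x^s,c^*)\ \ge\ b_s\ \ge\ \sum_i x_i^s\,b_{s(i,j')}\ \ge\ \sum_i x_i^s\,\mu(s(i,j')).$$
So $(x^s,c^*)$ is feasible.

One of the enumerated choices has $k_i=\alpha_i$ for $i\le\min(B,r)$ and $(A,\delta,\beta)=(A_s,\delta_s,\beta_s)$. For this choice $c^*$ is a selection and $J\subseteq\{i:i>B\}$, so (1) holds. Lemma 2 gives a feasible pair $(x,c)$ with $c$ listed, $b(x,c)\ge b_s$, and $a(x,c)\ge A_s-\delta_s$. Since also $a(x,c)\ge0$, the claim follows from (6). ∎

The output therefore gives the leader at least $k(\mathrm{root})$.

**Claim 2.** *Let $L_1=\min(H,\log n)$ and $L_2=\min(H,\,2\log n/\log K)$. Then*
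$$\mathrm{OPT}-k(\mathrm{root})\le\frac{L_1+2}{K^2}+\frac{\sqrt{L_2+1}}{K}. \tag{7}$$

*Proof.* Let $\pi_s$ be the probability that $\sigma^*$ reaches $s$. Every function $h$ on the nodes satisfies the telescoping identity
$$\sum_{s\in\mathcal S}\pi_s\Big(\sum_i x_i^s\,h(s_i)-h(s)\Big)=\sum_{z\in\mathcal Z}\pi_z\,h(z)-h(\mathrm{root}). \tag{8}$$
By the definitions,
$$\sum_i x_i^s\,k(s_i)-k(s)\le\frac{1-x_1^s}{K^2}+2\eta+\frac{\sqrt{\beta_sV_s}}{K}.$$
Also $\sum_z\pi_zk(z)\ge\mathrm{OPT}-\eta$ and $|\mathcal S|\le n-1$. Applying (8) with $h=k$, and then the Cauchy–Schwarz inequality, gives
$$\mathrm{OPT}-k(\mathrm{root})\le 2n\eta+\frac1{K^2}\sum_{s\in\mathcal S}\pi_s(1-x_1^s)+\frac1K\Big(\sum_{s\in\mathcal S}\pi_s\beta_s\Big)^{1/2}\Big(\sum_{s\in\mathcal S}\pi_sV_s\Big)^{1/2}.$$
We bound the three sums.

The first is the expected number of steps to a child $s_i$ with $i\ge2$. Such a step at least halves the size of the current subtree. So the first sum is at most $L_1$.

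A step to a child $s_i$ with $i>B$ divides the subtree size by at least $B\ge\sqrt K$. So the second sum is at most $L_2+n\eta\le L_2+1$.

For the third, we have $0\le k(s)\le A_s\le\sum_i x_i^s\alpha_i$ and $0\le\alpha_i\le k(s_i)$. Hence
$$V_s=\sum_i x_i^s\alpha_i^2-2A_s\sum_i x_i^s\alpha_i+A_s^2\ \le\ \sum_i x_i^s\alpha_i^2-A_s^2\ \le\ \sum_i x_i^s\,k(s_i)^2-k(s)^2.$$
By (8) with $h=k^2$, the third sum is at most 1. Since $2n\eta=2/K^2$, this proves (7). ∎

**Complexity Analysis.** For each state and column we enumerate at most $|\Gamma|^4(K^2+1)^{B-1}=2^{O(K)}n^4$ choices. Lemma 6 in Appendix B shows that all table entries have bit length polynomial in $|G|$ and $\log K$. With Lemma 2, the total time is $2^{O(K)}\mathrm{poly}(|G|)$.

It remains to choose $K$. If $K\ge\max(4,\log n)$, then the right side of (7) is at most
$$\frac{3}{2K}+\frac{\sqrt{3K/\log K}}{K}\le\frac{4}{\sqrt{K\log K}}.$$
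Taking $K=\max(4,\lceil\log n\rceil)$ proves the polynomial-time statement.

For the main bound, take
$$K=\max\left(4,\ \lceil\log n\rceil,\ \left\lceil\frac{16}{\varepsilon^2\log(1/\varepsilon)}\right\rceil\right).$$
Then $K\ge1/\varepsilon$, so $K\log K\ge16/\varepsilon^2$ and the error is at most $\varepsilon$. The term $\lceil\log n\rceil$ contributes only a fixed polynomial to the running time.

Finally, for $H\ge1$ and $K=\lceil4\sqrt H/\varepsilon\rceil$, the right side of (7) is at most $3\varepsilon^2/16+\sqrt2\,\varepsilon/4\le\varepsilon$. ∎

### 4.3 The Dependence on the Error

The square root in Claim 2 reflects a real feature of these games. A small advantage in each of $d$ rounds can be amplified by a factor of order $\sqrt d$. In Appendix A we use this to prove the following.

**Theorem 3.** *Let $0<\gamma<1$. Suppose that, for concurrent-move game trees without chance and with leader utilities in $\{0,1\}$, one of the following holds:*

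1. *an $\varepsilon$-optimal profile can be computed in time $2^{O(\varepsilon^{-2+\gamma})}\mathrm{poly}(|G|)$;*
2. *an $O((\log n)^{-1/2-\gamma})$-optimal profile can be computed in polynomial time.*

*Then 3SAT with $m$ clauses can be decided in time $2^{O(m^{1-\gamma^2/5})}$.*

## 5 Discussion

The question of [3] has different answers for the two kinds of scheme. Concurrent-move trees admit a PTAS with a fixed polynomial degree, but no FPTAS unless P = NP. Under the assumption that 3SAT has no $2^{O(m^{1-c})}$-time algorithm for any $c>0$, the best exponent of $1/\varepsilon$ in such a scheme is 2.

Theorem 3 does not determine the logarithmic factors, and we have not optimized the constants. For turn-based trees, the FPTAS of [3] remains the better algorithm.

Two extensions are left open. One is multiplicative approximation when $\mathrm{OPT}$ is much smaller than the range of the leader's utilities. The other is concurrent-move games on acyclic graphs, where our count of steps into small subtrees does not apply.

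## Appendix A: Hardness Results

Theorems 1 and 3 use the same construction, with one round and with many rounds respectively.

### A.1 Encoding a Formula by Distributions

Let $\varphi$ be a formula with $m$ clauses of three literals each, repetitions allowed, and $\nu\le3m$ variables. Let $\mathrm{sat}(\varphi)$ be the largest number of clauses that can be satisfied together. For $y\in\mathbb R^\nu$, the two literals of variable $v$ have values $y_v$ and $-y_v$. The value $1$ means true and $-1$ means false.

We define $q=\nu+5m$ affine functions $\xi_1,\dots,\xi_q$ of $y$. The first $\nu$ are $\xi_v(y)=y_v$. A clause with literal values $l_1,l_2,l_3$ contributes
$$l_1-l_2,\qquad l_1-l_3,\qquad l_2-l_3,\qquad l_1+l_2+l_3-1,\qquad l_1+l_2+l_3+3.$$
For $y\in\{-1,1\}^\nu$, these five absolute values sum to 4 if the clause is false and to 8 if it is true. A convex function on a cube attains its maximum at a vertex, so
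$$R:=\max_{y\in[-1,1]^\nu}\sum_{\omega=1}^q|\xi_\omega(y)|=\nu+4m+4\,\mathrm{sat}(\varphi)\le2q.$$

Set
$$\tau=\frac1{32q^2},\qquad \zeta=\frac1{16q},\qquad \kappa=\frac1{8q},\qquad p=\frac12+\tau R.$$
Note that $\tau R\le\zeta$ and $\tau<\zeta$.

There are $2q$ rows, named $(\omega,+)$ and $(\omega,-)$. For a set $J$ of rows, write $x(J)=\sum_{i\in J}x_i$. For $y\in\mathbb R^\nu$, define
$$x^y_{(\omega,\pm)}=\frac1{2q}\pm\tau\,\xi_\omega(y).$$
If $y\in[-1,1]^\nu$, then $|\xi_\omega(y)|\le6$, so $x^y$ is a distribution. In that case every $J$ satisfies
$$\Big|x^y(J)-\frac{|J|}{2q}\Big|\le\tau R. \tag{9}$$

Conversely, for a distribution $x$, put $y_v(x)=(x_{(v,+)}-\frac1{2q})/\tau$. The *tests* are the following $2\nu+4q$ affine functions of $x$:
$$\pm y_v(x)-1\quad\text{for each variable }v,\qquad\qquad \pm\big(x_i-x_i^{y(x)}\big)/\tau\quad\text{for each row }i.$$
At each unit vector $e_i$, every test takes an integer value of magnitude $O(q^2)$.

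**Lemma 3.**

(a) *There are a distribution $x$ and a set $J$ such that every test is at most $0$ at $x$ and $x(J)=p$.*

(b) *If every test is at most $\kappa$ at a distribution $x$, and $x(J)\le\frac12+5\zeta$, then $x(J)\le p+\tau$.*

**Proof.** For (a), let $y$ attain $R$ and take $x=x^y$. Then $y(x)=y$, so every test is at most 0. For each $\omega$, put $(\omega,+)$ in $J$ if $\xi_\omega(y)\ge0$, and put $(\omega,-)$ in $J$ otherwise.

For (b), obtain $y$ by clipping each coordinate of $y(x)$ to $[-1,1]$. Each coordinate moves by at most $\kappa$, so each $\xi_\omega$ moves by at most $3\kappa$. The second family of tests then gives $|x_i-x_i^y|\le4\tau\kappa$ for every row. These errors sum to at most $8q\tau\kappa=\tau$. By (9),
$$\Big|x(J)-\frac{|J|}{2q}\Big|\le\tau R+\tau<2\zeta.$$
If $|J|\ge q+1$, then $x(J)>\frac12+8\zeta-2\zeta$, contrary to the assumption. So $|J|\le q$, and $x(J)\le\frac12+\tau R+\tau$. ∎

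### A.2 The Game

Let $M$ be the maximum of 2 and the numbers $|24q\,\psi(e_i)-2|$, over all tests $\psi$ and rows $i$. Put $\rho=\zeta/M$.

We define games $G(d,h)$, in which $d$ rounds remain and the leader needs $h$ more acceptances. The game $G(0,h)$ is a leaf, with utilities $(1,0)$ if $h\le0$ and $(0,0)$ otherwise.

For $d\ge1$, the root of $G(d,h)$ is a decision state with the $2q$ rows above and the following columns.

- **Quit.** Every row leads to a leaf with utilities $(0,-\frac12-4\zeta)$.
- **One column for each test $\psi$.** Row $i$ leads to a leaf with utilities $(0,\,24q\,\psi(e_i)-2)$. Since $\psi$ is affine, this column pays the follower $24q\,\psi(x)-2$ against a distribution $x$.
- **Enter.** Every row leads to its own follower state, with two actions.
  - *Accept* leads to a copy of $G(d-1,h-1)$ in which each follower utility $u$ is replaced by $-1+\rho u$.
  - *Refuse* leads to a leader state. There, *punish* leads to a leaf with utilities $(0,-2)$, and *waive* leads to a copy of $G(d-1,h)$ in which each follower utility $u$ is replaced by $\rho u$.

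By induction, all follower utilities lie in $[-M,M]$. Consequently they are within $\zeta$ of $-1$ after *accept*, and within $\zeta$ of $0$ after *waive*. The rescaling does not change best responses inside a copy.

For $d\ge1$, the game has height $3d$ and at least $(4q)^d$ nodes. It can be constructed in time $q^{O(d)}$.

Let $\Phi_{d,h}(t)$ be the probability of at least $h$ successes in $d$ independent trials with success probability $t$. Then
$$\Phi_{d,h}(t)=t\,\Phi_{d-1,h-1}(t)+(1-t)\,\Phi_{d-1,h}(t),\qquad \Phi_{d-1,h-1}(t)\ge\Phi_{d-1,h}(t). \tag{10}$$

**Lemma 4.** $\ \Phi_{d,h}(p)\le\mathrm{OPT}(G(d,h))\le\Phi_{d,h}(p+\tau)$.

**Proof.** We use induction on $d$. The case $d=0$ is immediate.

*Lower bound.* Take $x$ and $J$ from Lemma 3(a). The leader plays $x$, punishes in the rows of $J$, and waives in the other rows. In each copy of a smaller game, both players follow a Stackelberg equilibrium.

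In a row of $J$, accepting gives the follower at least $-1-\zeta>-2$, so the follower accepts. In any other row, refusing gives at least $-\zeta>-1+\zeta$, so the follower refuses.

Entering therefore gives the follower at least $-p-\zeta\ge-\frac12-2\zeta$. This is more than quitting gives. It is also more than any test gives, since tests pay at most $-2$. So the follower enters. By induction and (10), the leader obtains at least $\Phi_{d,h}(p)$.

*Upper bound.* Take any admissible profile, and let $x$ be its distribution at the root. If the follower does not enter, the leader obtains 0. Otherwise, let $J$ be the set of rows in which the follower accepts.

The follower's utility is at most $-x(J)+\zeta$. Comparison with quitting gives $x(J)\le\frac12+5\zeta$. Comparison with a test $\psi$ gives $24q\,\psi(x)-2\le1$, that is, $\psi(x)\le\kappa$. By Lemma 3(b), $x(J)\le p+\tau$.

By Lemma 1, the profile is admissible in every reached copy of a smaller game. Punishing gives the leader 0. So, by induction and (10), the leader obtains at most
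$$x(J)\,\Phi_{d-1,h-1}(p+\tau)+(1-x(J))\,\Phi_{d-1,h}(p+\tau)\le\Phi_{d,h}(p+\tau).\qquad ∎$$

**Lemma 5.** *Let $d=2r+1\le q^2$ and $G=G(d,r+1)$. Put $p_1=\frac12+\tau(\nu+8m)$ and $\alpha=\Phi_{d,r+1}(p_1)$. If $\varphi$ is satisfiable, then $\mathrm{OPT}(G)\ge\alpha$. If every assignment violates at least $u\ge1$ clauses, then*
$$\mathrm{OPT}(G)\le\alpha-\frac{3u\sqrt d}{128\,q^2}.$$

**Proof.** In the first case $p=p_1$, and Lemma 4 applies. In the second case,
$$p+\tau\le p_1-4u\tau+\tau\le p_1-3u\tau.$$
Both $p+\tau$ and $p_1$ lie in $[\frac12,\frac12+\frac1{2q}]$. For $t$ in this interval, the standard bound $\binom{2r}{r}\ge4^r/(2\sqrt d)$ and Bernoulli's inequality give
$$\Phi'_{d,r+1}(t)=d\binom{2r}{r}\big(t(1-t)\big)^r\ge\frac{\sqrt d}{2}\Big(1-\frac1{q^2}\Big)^r\ge\frac{\sqrt d}{4}.$$
By Lemma 4, $\mathrm{OPT}(G)\le\alpha-3u\tau\sqrt d/4$. ∎

### A.3 Proofs of the Theorems

**Proof of Theorem 1.** Take $d=1$ and $u=1$ in Lemma 5. The game has height three, has no chance states, and is constructed in polynomial time. The test columns alone contribute at least $8q^2$ leaves. So the gap is at least
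$$\frac3{128q^2}\ge\frac3{16n}\ge\frac1{6n}.$$
Multiplying the follower's utilities by $4q$ makes them integers of magnitude $O(q^4)$. An FPTAS run with $\varepsilon=1/(12n)$ would distinguish the two cases in polynomial time. ∎

**Proof of Theorem 3.** We use the quasilinear PCP theorem of Dinur [8], which builds on Ben-Sasson and Sudan [2], in the following form. There are a constant $c_0>0$ and a polynomial-time reduction from 3-CNF formulas with $m_0$ clauses to 3-CNF formulas with $m\le m_0(\log m_0)^{O(1)}$ clauses. Satisfiable formulas map to satisfiable formulas. Unsatisfiable formulas map to formulas in which every assignment violates at least $c_0m$ clauses.

Apply this reduction to obtain $\varphi$. We may assume that $m$ exceeds any fixed constant, since smaller formulas can be solved directly. Let $d$ be the least odd integer with $d\ge m^{1-\gamma/2}$. Since $5m\le q\le8m$, we have $d\le q^2$.

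The game of Lemma 5 is constructed in time $2^{O(m^{1-\gamma/2}\log m)}$. Its gap is
$$\Omega(\sqrt d/m)=\Omega(m^{-1/2-\gamma/4}).$$
Choose a rational $\varepsilon=\Theta(m^{-1/2-\gamma/4})$ smaller than the gap. An $\varepsilon$-optimal profile gives the leader at least $\alpha-\varepsilon$ if and only if $\varphi$ is satisfiable.

Under assumption 1, such a profile can be found in time $2^{O(m^{1-\gamma^2/4})}$, because $(\frac12+\frac\gamma4)(2-\gamma)=1-\frac{\gamma^2}4$.

Under assumption 2, we use $\log n\ge d$. The error of the assumed algorithm is $O(m^{-(1-\gamma/2)(1/2+\gamma)})$. This is $o(\varepsilon)$, because $(1-\frac\gamma2)(\frac12+\gamma)>\frac12+\frac\gamma4$ for $0<\gamma<1$. The running time is polynomial in $|G|$, so it is again within $2^{O(m^{1-\gamma^2/4})}$.

In both cases, $m\le m_0(\log m_0)^{O(1)}$ gives a total time of $2^{O(m_0^{1-\gamma^2/5})}$. ∎

## Appendix B: Bit Complexity of the Approximation Scheme

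The follower's utilities are never rounded, and the optimal values of linear programs become coefficients of later programs. We check that the numbers remain short.

**Lemma 6.** *Every finite table entry in the proof of Theorem 2 has bit length polynomial in $|G|$ and $\log K$.*

**Proof.** Let $W\ge1$ be an integer bounding $|u_2|$. Every finite entry is an expected utility of the follower, so it has magnitude at most $W$. It remains to bound denominators.

Let $\Lambda$ be the product of $nK^2$ and the denominators of all follower utilities, chance probabilities and values $\mu(s)$. Put $\Xi=2n\Lambda W$, which has polynomial bit length. Let $n_s$ be the number of nodes in the subtree at $s$. We show by induction that every finite entry of $F_s$ has denominator at most $\Xi^{2n_s-1}$. This holds at leaves.

At an internal state, the entry is the optimum of a linear program from (6) for some selection $c$. Write $b(c_i)=N_i/D_i$ in lowest terms. At a chance state, the denominator of the entry divides $\Lambda\prod_iD_i$.

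At a decision state, substitute $x_i=D_iv_i$ and multiply the constraints by $\Lambda$. The constraints now have integer data, and every coefficient of $v_i$ has magnitude at most $2\Lambda WD_i$. The objective becomes $\sum_iN_iv_i$, which also has integer coefficients. An optimal vertex solves a nonsingular $r\times r$ subsystem of the constraints. By Cramer's rule, the denominator of the optimum divides the determinant of that subsystem, whose magnitude is at most
$$r!\prod_i(2\Lambda WD_i)\le\prod_i(\Xi D_i).$$

In both cases, the induction hypothesis bounds the denominator by
$$\prod_i\Xi^{2n_{s_i}}\le\Xi^{2n_s-2}.\qquad ∎$$
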